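# Trident pair creation by a finite train of laser pulses: Exact amplitude, resonance profile, and one-step rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree-level trident process is solved for a train of $L$ identical plane-wave pulses of arbitrary shape and intensity, with the photon propagator left unmodified. For every $L$, the amplitude is expressed in closed form through two single-pulse amplitudes. For smooth pulses we prove that the total probability equals $W_2L^2+W_1L+O(L^{1/2})$, and we determine both coefficients. For an incident electron the result includes the exchange term, and the error bound acquires a factor $\ln^2L$. The one-step rate $W_1$ contains a finite part of the divergent infinite-train rate, two edge terms, and a resonant interference term. The last three are absent from the infinite-train theory. Oleĭnik resonances are shown to have the universal profile $6(z-\sin z)/z^3$, which no choice of carrier envelope phase turns into a Lorentzian. The threshold singularities become finite Fresnel-type peaks.

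## I. Introduction

Pair creation by a charged particle crossing a laser beam, known as the trident process, was observed in the SLAC E144 experiment [1]. It is among the goals of experiments at higher intensity, such as LUXE [2] (see Ref. [3] for a review). In an infinite periodic wave the exchanged photon can reach its mass shell, and the lowest-order rate diverges at these Oleĭnik resonances [4].

One remedy is to give the photon propagator a width [5]. Kamiński and Krajewska [6] used it in their theory of two-vertex processes in an infinite train of pulses. They found threshold singularities, and resonances whose shape can be made Lorentzian by tuning the carrier envelope phase (CEP). Regularized propagators remain in use for monochromatic waves [7].

For a finite pulse no width is needed [8], and exact integral representations are known [9,10]. Their evaluation becomes demanding for long pulses, especially for the exchange term [11]. The leading, two-step contribution is then well understood [9,11,12]. The next, one-step contribution, linear in the pulse length, has been derived for constant crossed fields [13,14] and their locally constant extension [9]. Resonance profiles have been obtained for related processes in quasimonochromatic pulses of moderate intensity [15], and diffraction formulas for one-vertex processes in finite trains [16]. We know of no regulator-free expression for the one-step rate in a periodic wave with open resonances.

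This paper has three aims. The first is to replace the regularized amplitude of Ref. [6] by the exact amplitude for a finite train. The second is to obtain the complete one-step rate, including exchange, with a proven error bound. The third is to derive the resonance and threshold profiles.

In Sec. II we calculate the amplitude. Section III treats the integrated probabilities, the profiles, and the role of the CEP. We conclude in Sec. IV. Two appendices contain the estimates that control the limit of long trains.

We put $\hbar=c=1$ and use the metric $(1,-1,-1,-1)$. Boldface denotes two-dimensional vectors transverse to the laser beam. All results concern order $\alpha^2$ in the probability and are exact in the laser field.

## II. General theoretical formulation

### A. Laser field

Let $\phi=k\cdot x$ with $k^2=0$, and let $\mathbf a(\phi)$ be a bounded, piecewise continuous function that vanishes outside $[0,2\pi]$. The train has the transverse potential

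$$
\mathbf A(\phi)=\sum_{j=0}^{L-1}\mathbf a(\phi-2\pi j).\tag{1}
$$

This includes separated pulses as well as $L$ cycles of a monochromatic wave. With $\langle\cdot\rangle$ the average over $[0,2\pi]$, we write $\tilde{\mathbf A}=\mathbf A-\langle\mathbf a\rangle$. A particle of mass $m$ and charge $e_i$ has the effective mass $\check m$ given by $\check m^2=m^2+e_i^2(\langle\mathbf a^2\rangle-\langle\mathbf a\rangle^2)$.

### B. Dirac-Volkov currents

As in Ref. [6], a projectile of mass $m_A$ and charge $z_Ae$ goes from momentum $p_1$ to $p_2$. It creates a positron $p_3$ and an electron $p_4$, of mass $m_B$ and charges $\mp z_Be$. We first take the projectile to be distinguishable from the electron, for instance a muon.

The quantities $\eta_i=k\cdot p_i$ and $\mathbf p_i$ obey conservation laws. We put $\eta=\eta_1$, $\eta_\gamma=\eta_1-\eta_2$, and $\boldsymbol\ell=\mathbf p_1-\mathbf p_2$, and we describe the final state by

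$$
u=\frac{\eta_\gamma}{\eta},\quad v=\frac{\eta_3}{\eta_\gamma},\quad
\mathbf t=\frac{\boldsymbol\ell}{u}-\mathbf p_1+e_1\langle\mathbf a\rangle,\quad
\mathbf s=\mathbf p_3-v\boldsymbol\ell-e_3\langle\mathbf a\rangle ,\tag{2}
$$

where $0<u,v<1$.

The Volkov state of particle $i$ contains the bispinor $U_i(\phi)=[1+e_i(\gamma\cdot k)(\gamma\cdot A)/2\eta_i]U_i^0$, with $U_i^0$ a free bispinor normalized as in Ref. [6]. Its phase changes with $\phi$ at the rate $E_i=[m_i^2+(\mathbf p_i-e_i\mathbf A)^2]/2\eta_i$. The two vertices are described by

$$
J_A^\mu=\Gamma_A^\mu e^{i\Psi_A},\quad J_B^\mu=\Gamma_B^\mu e^{i\Psi_B},\qquad
\Gamma_A^\mu=\bar U_2\gamma^\mu U_1,\quad \Gamma_B^\mu=\bar U_4\gamma^\mu U_3 .
$$

Here $\Psi_A(0)=\Psi_B(0)=0$, and

$$
\begin{aligned}
\Psi_A'&=E_2-E_1+\frac{\boldsymbol\ell^2}{2\eta_\gamma}=\frac{u\,[m_A^2+(\mathbf t+e_1\tilde{\mathbf A})^2]}{2\eta(1-u)},\\
\Psi_B'&=E_3+E_4-\frac{\boldsymbol\ell^2}{2\eta_\gamma}=\frac{m_B^2+(\mathbf s-e_3\tilde{\mathbf A})^2}{2\eta uv(1-v)} .
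\end{aligned}\tag{3}
$$

Both derivatives are positive. The phases gained over one pulse are

$$
\theta_A=\frac{\pi u(\check m_A^2+\mathbf t^2)}{\eta(1-u)},\qquad
\theta_B=\frac{\pi(\check m_B^2+\mathbf s^2)}{\eta uv(1-v)},\qquad \Theta=\theta_A+\theta_B .\tag{4}
$$

### C. Probability amplitudes

We use the Feynman gauge. Integrating over the three coordinates on which the field does not depend gives the $S$-matrix element

$$
-\frac{4\pi i\alpha z_Az_Bm_Am_B}{V^2\sqrt{p_1^0p_2^0p_3^0p_4^0}}\,(2\pi)^3\delta^{(3)}\,\mathcal M_L ,
$$

where $V$ is the quantization volume and $\delta^{(3)}$ enforces the conservation laws above. The photon momentum is $K=\ell+\xi k$, where $\ell$ is the null vector with components $\eta_\gamma$ and $\boldsymbol\ell$. Since $K^2+i0=2\eta_\gamma(\xi+i0)$, the integral over $\xi$ orders the two vertices:

$$
\mathcal M_L=\frac{i}{2\eta_\gamma}\int d\phi\,F_A(\phi)\cdot J_B(\phi),\qquad F_A(\phi)=\int_{-\infty}^{\phi}d\phi'\,J_A(\phi').\tag{5}
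$$

Oscillating integrals over field-free regions are understood with the usual adiabatic switching.

We remove these regions by the subtraction of Boca and Florescu [17], variants of which were applied to the trident process in Refs. [8,10]. For $X=A,B$, let $\Gamma_X^0$ and $r_X>0$ be the values of $\Gamma_X$ and $\Psi_X'$ at $\mathbf A=0$. Define

$$
\tilde\Gamma_X=\Gamma_X-\Gamma_X^0\Psi_X'/r_X,\qquad \tilde J_X=\tilde\Gamma_Xe^{i\Psi_X},\qquad \tilde F_A=\int_{-\infty}^\phi d\phi'\,\tilde J_A .
$$

Then $F_A=\tilde F_A+\Gamma_A^0e^{i\Psi_A}/(ir_A)$. With $\Psi=\Psi_A+\Psi_B$, differentiation verifies the identity

$$
F_A\cdot J_B=\tilde F_A\cdot\tilde J_B-i\,\mathcal C e^{i\Psi}
+\frac{d}{d\phi}\Big[\frac{\tilde F_A\cdot\Gamma_B^0}{ir_B}e^{i\Psi_B}-\frac{\Gamma_A^0\cdot\Gamma_B^0}{r_A(r_A+r_B)}e^{i\Psi}\Big],\tag{6}
$$

where

$$
\mathcal C=\frac{\Gamma_A^0\cdot\tilde\Gamma_B}{r_A}-\frac{\tilde\Gamma_A\cdot\Gamma_B^0}{r_B}
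+\frac{\Gamma_A^0\cdot\Gamma_B^0}{r_A+r_B}\Big(\frac{\Psi_B'}{r_B}-\frac{\Psi_A'}{r_A}\Big).
$$

Outside the train the bracket in Eq. (6) oscillates with nonzero frequencies, so it does not contribute to Eq. (5). The functions $\tilde\Gamma_X$ and $\mathcal C$ vanish wherever $\mathbf A$ does.

We now introduce two amplitudes, with all integrals taken over the single pulse $[0,2\pi]$:

$$
\begin{aligned}
\mathcal R&=\frac{i}{2\eta_\gamma}\Big(\int d\phi\,\tilde J_A\Big)\cdot\Big(\int d\phi\,\tilde J_B\Big),\\
\mathcal B&=\frac{1}{2\eta_\gamma}\Big[\frac i2\iint d\phi\,d\phi'\,\mathrm{sgn}(\phi-\phi')\,\tilde J_A(\phi')\cdot\tilde J_B(\phi)+\int d\phi\,\mathcal Ce^{i\Psi}\Big].
\end{aligned}\tag{7}
$$

The trident amplitude for one pulse is $\mathcal M_1=\mathcal B+\mathcal R/2$. Each factor in $\mathcal R$ is the Fourier transform of a conserved current at the momentum $\ell$, and is therefore orthogonal to $\ell$. Thus $\mathcal R$ is the product of the Compton and Breit-Wheeler amplitudes, summed over the two physical photon polarizations.

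Moving a vertex to the next pulse multiplies $\tilde J_X$ by $e^{i\theta_X}$. The two vertices lie either in the same pulse or in pulses $j<l$. Hence, for every $L$,

$$
\boxed{\ \mathcal M_L=\mathcal M_1D_L(\Theta)+\mathcal R\,G_L(\theta_A,\theta_B)\ }\tag{8}
$$

with

$$
D_L(\theta)=\sum_{j=0}^{L-1}e^{ij\theta},\qquad
G_L=\sum_{0\le j<l\le L-1}e^{i(j\theta_A+l\theta_B)}=\frac{D_L(\Theta)-D_L(\theta_B)}{e^{i\theta_A}-1}.
$$

This amplitude is finite everywhere, and the cost of evaluating it does not grow with $L$.

### D. Oleĭnik resonances

To compare with the infinite train, we rewrite Eq. (8) as

$$
\mathcal M_L=\mathcal T\,D_L(\Theta)-\frac{\mathcal R\,D_L(\theta_B)}{e^{i\theta_A}-1},\qquad
\mathcal T=\mathcal M_1+\frac{\mathcal R}{e^{i\theta_A}-1}=\mathcal B-\frac i2\mathcal R\cot\frac{\theta_A}{2}.\tag{9}
$$

In an infinite train, four-momentum conservation in the $N$-photon channel reads $\Theta=2\pi N$. The amplitude per period is Eq. (5) with $\phi$ restricted to $[0,2\pi]$, and it can be evaluated in two ways.

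First, the bracket in Eq. (6) is now periodic and drops out. The earlier pulses contribute $\mathcal R\sum_{j\ge1}e^{-ij(\theta_A-i0)}$, so the result is $\mathcal T$. Second, we may insert the Fourier series $J_X=e^{i\theta_X\phi/2\pi}\sum_Mj_{X,M}e^{-iM\phi}$. Equating the two results gives

$$
\mathcal T=2\pi\sum_M\frac{-j_{A,M}\cdot j_{B,N-M}}{K_M^2},\qquad K_M^2=\frac{\eta_\gamma}{\pi}(2\pi M-\theta_A).\tag{10}
$$

The series is the amplitude $\mathcal T_N$ of Ref. [6], which Eq. (9) therefore sums in closed form.

The resonances are the points where both $\theta_A$ and $\theta_B$ are multiples of $2\pi$. There the second term of $\mathcal M_L$ in Eq. (9), which has no counterpart in the infinite train, cancels the pole of $\mathcal T$.

## III. Trident process

### A. Probability distributions

Let $w$ be an acceptance function on the final-state phase space. We square the $S$-matrix element with the standard rule $[(2\pi)^3\delta^{(3)}]^2=(2\pi)^3\delta^{(3)}Vp_1^0/\eta$ and change variables by Eqs. (2) and (4). The probability is

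$$
P_L=\int d\Pi\,w\,\overline{\sum}|\mathcal M_L|^2,\qquad
d\Pi=\frac{(\alpha z_Az_Bm_Am_B)^2}{4\pi^4}\,u\,du\,dv\,d\theta_A\,d\theta_B\,\frac{d\varphi_t}{2\pi}\frac{d\varphi_s}{2\pi}.\tag{11}
$$

Here $\varphi_t$ and $\varphi_s$ are the azimuths of $\mathbf t$ and $\mathbf s$, the domain is $\mathbf t^2,\mathbf s^2\ge0$, and $\overline\sum$ is the spin sum and average. We abbreviate

$$
S_{RR}=\overline\sum|\mathcal R|^2,\qquad S_{RB}=\overline\sum\mathcal R\mathcal B^*,\qquad S_{BB}=\overline\sum|\mathcal B|^2 .
$$

We assume one of two conditions:

* **(a)** The pulse $\mathbf a$ is infinitely differentiable on the real line, and $w=1$. Then $P_L$ is the total probability.
* **(b)** The pulse is as in Sec. II A, and $w$ is smooth with compact support. This covers the pulses of Ref. [6].

No resonance or threshold is excluded in either case.

The dependence on $L$ follows by counting terms. The coefficient of $e^{i(m\theta_A+n\theta_B)}$ in $|G_L|^2$ is the number of pairs $(j,l)$ with

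$$
j\ge m_+,\qquad l\le L-1-(-n)_+,\qquad l-j\ge1+(n-m)_+ ,
$$

where $x_+=\max(x,0)$. The three slack variables in these inequalities add up to $L-2-h$, with

$$
h=\tfrac12\big(|m|+|n|+|m-n|\big)=\max\big(|m|,|n|,|m-n|\big).
$$

In $G_LD_L^*$ and $|D_L|^2$, the indices that contribute to a given exponent span a range $h$ and can only be shifted together. Consequently,

$$
\begin{aligned}
|G_L|^2&=\sum_{h<L}\binom{L-h}{2}e^{i(m\theta_A+n\theta_B)},\\
G_LD_L^*(\Theta)&=\sum_{h<L,\ m<n}(L-h)\,e^{i(m\theta_A+n\theta_B)},\\
|D_L(\Theta)|^2&=\sum_{|m|<L}(L-|m|)\,e^{im\Theta}.
\end{aligned}\tag{12}
$$

The first expression is, up to normalization, the second-order Cesàro kernel of hexagonal Fourier series. Its positivity was proved by Xu [18].

### B. Two-step and one-step rates

Let $\Delta(\theta)=2\pi\sum_M\delta(\theta-2\pi M)$. For periodic $f$, we define the Hadamard finite part by

$$
\mathrm{Pf}\!\int\frac{f(\theta)\,d\theta}{4\sin^2(\theta/2)}=\int_{-\pi}^{\pi}\frac{f(\theta)+f(-\theta)-2f(0)}{8\sin^2(\theta/2)}\,d\theta .
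$$

Under Pf, simple poles are taken as principal values. Testing on single Fourier modes gives

$$
-\frac12\sum_m|m|e^{im\theta}=\mathrm{Pf}\frac{1}{4\sin^2(\theta/2)},\qquad
\sum_{j\ge1}e^{-ij\theta}=\frac12\Delta(\theta)+\mathrm{Pf}\frac1{e^{i\theta}-1}.\tag{13}
$$

Our main result is that, under condition (a) or (b),

$$
\boxed{\ P_L=W_2L^2+W_1L+O(L^{1/2}),\qquad W_1=W_{\rm bulk}+W_{\rm in}+W_{\rm out}+W_{\rm res}\ }\tag{14}
$$

where

$$
\begin{aligned}
W_2&=\frac12\int d\Pi\,w\,\Delta(\theta_A)\Delta(\theta_B)\,S_{RR},\\
W_{\rm bulk}&=\mathrm{Pf}\!\int d\Pi\,w\,\Delta(\Theta)\,\overline\sum|\mathcal T|^2,\\
W_{\rm in}&=\mathrm{Pf}\!\int d\Pi\,w\,\Delta(\theta_B)\,\frac{S_{RR}}{4\sin^2(\theta_A/2)},\\
W_{\rm out}&=\mathrm{Pf}\!\int d\Pi\,w\,\Delta(\theta_A)\,\frac{S_{RR}}{4\sin^2(\theta_B/2)},\\
W_{\rm res}&=\int d\Pi\,w\,\Delta(\theta_A)\Delta(\theta_B)\,\mathrm{Re}\,S_{RB}.
\end{aligned}\tag{15}
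$$

All five integrals are finite. The constant in the error term depends on the pulse, on $p_1$, and on $w$.

The proof has three steps. Appendix A shows that the densities multiplying the kernels (12) have first derivatives that are Hölder continuous with exponent $1/2$. Appendix B shows that, for such densities, the coefficients of $L^2$ and $L$ can be extracted term by term from Eq. (12), with a remainder $O(L^{1/2})$. It remains to sum the resulting series.

We have $\binom{L-h}{2}=\frac12L^2-(h+\frac12)L+\frac12h(h+1)$. The term $\frac12L^2$ gives $W_2$. By Eq. (13), the parts $|m|/2$ and $|n|/2$ of $h$ give $W_{\rm in}$ and $W_{\rm out}$. The part $|m-n|/2$ gives $\Delta(\Theta)\,\mathrm{Pf}\,|\mathcal R|^2/[4\sin^2(\theta_A/2)]$.

The other two kernels contribute

$$
\Delta(\Theta)\Big\{|\mathcal M_1|^2+2\,\mathrm{Re}\Big[\mathcal R\mathcal M_1^*\Big(\tfrac12\Delta(\theta_A)+\mathrm{Pf}\frac{1}{e^{i\theta_A}-1}\Big)\Big]\Big\}
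$$

to the coefficient of $L$. The terms without $\Delta(\theta_A)$ complete the square $|\mathcal T|^2$ and give $W_{\rm bulk}$. The term with $\Delta(\theta_A)$ combines with the $-\frac12L$ above into $\mathrm{Re}(\mathcal R\mathcal M_1^*)-\frac12|\mathcal R|^2=\mathrm{Re}(\mathcal R\mathcal B^*)$. This gives $W_{\rm res}$ and establishes Eq. (15).

The coefficient $W_2$ is the known two-step term [9,12]. The term $W_{\rm bulk}$ is the rate per pulse of Ref. [6], with its double poles interpreted as finite parts. The term $W_{\rm in}$ describes a photon emitted as the projectile enters the train and converted anywhere inside. In $W_{\rm out}$, the photon is emitted anywhere inside and converted at the exit.

Although they originate at the edges, these two contributions grow as fast as the bulk term. Suppose that $w\ge0$ vanishes near all resonances. Then $W_2=W_{\rm res}=0$, the finite parts are ordinary integrals, and

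$$
\lim_{L\to\infty}P_L/L=W_{\rm bulk}+W_{\rm in}+W_{\rm out},\qquad W_{\rm in},W_{\rm out}\ge0 .
$$

The infinite-train rate is thus in general too small, even away from resonances. It omits the events with $\theta_A$ or $\theta_B$ a multiple of $2\pi$ but $\Theta\ne2\pi N$.

The expansion can be continued if, under condition (b), $w$ vanishes near the threshold curve $\mathbf t=\mathbf s=0$, $v=1/2$. The densities are then smooth, and Appendix B gives

$$
P_L=W_2L^2+W_1L+W_0+O(L^{-n})\quad\text{for every }n,
$$

with a constant $W_0$. In this case the yield is a quadratic polynomial in $L$ to all orders in $1/L$.

### C. Identical fermions

For an incident electron, $|\mathcal M_L|^2$ in Eq. (11) is replaced by $\frac12|\mathcal M_L-\mathcal M_L'|^2$. The prime interchanges particles 2 and 4, and we take $w$ to be symmetric under this interchange. Since $\Theta'=\Theta$, the exchange term depends on the three phases $\Theta$, $\theta_A$, and $\theta_A'$.

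With $\mathcal V_0=\mathcal M_1$ and $\mathcal V_j=\mathcal R$ for $j\ge1$, Eq. (8) gives

$$
\mathcal M_L\mathcal M_L'^*=\sum_{n}\sum_{j,j'\ge0}(L-h')_+\,\mathcal V_j\mathcal V_{j'}'^*\,e^{i(n\Theta-j\theta_A+j'\theta_A')}.\tag{16}
$$

Here $h'$ is the difference between the largest and the smallest of $n$, $n-j$, $0$, and $-j'$. The weights are linear in $L$, and their slopes sum to a product of two infinite-train amplitudes.

Appendix A shows that the relevant densities are Hölder continuous with exponent $1/2$. Appendix B then yields, under condition (a) or (b),

$$
P_L^{(e)}=W_2L^2+(W_1+W_{\rm ex})L+O(L^{1/2}\ln^2L),\tag{17}
$$

where

$$
W_{\rm ex}=-\lim_{\epsilon\to0^+}\mathrm{Re}\int d\Pi\,w\,\Delta(\Theta)\,\overline\sum\mathcal T_\epsilon\mathcal T_\epsilon'^*,\qquad
\mathcal T_\epsilon=\mathcal M_1+\frac{\mathcal R}{e^{i\theta_A+\epsilon}-1}.\tag{18}
$$

The limit exists even where direct and exchange resonances cross. The exchange rate has no edge terms and is given by the ordinary Feynman prescription.

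### D. Resonances in energy distributions

We return to a distinguishable projectile and to the distribution studied in Ref. [6]. There $p_3$ and $\mathbf p_2$ are fixed, and $\eta_2$ is integrated out. We write

$$
\mathcal I_L=\int d\nu\,w(\nu)\,\overline\sum|\mathcal M_L|^2 ,
$$

where $\nu$ is the deviation of $\eta_2$ from a point of interest. The smooth weight $w$ absorbs the phase-space factor, has small support independent of $L$, and is normalized by $w(0)=1$.

Near a resonance,

$$
\theta_X=2\pi M_X+\delta_X+c_X\nu+\dots,\qquad X=A,B .
$$

The detunings $\delta_X$ are controlled by the fixed momenta, for example by the positron energy. We let $L\to\infty$ with $L\delta_X$ fixed, and define

$$
c_0=c_A+c_B,\qquad c_*=\max(|c_A|,|c_B|,|c_0|),\qquad z=L\,\frac{c_B\delta_A-c_A\delta_B}{c_*}.
$$

Away from thresholds $c_0\neq0$, and we orient $\nu$ so that $c_0>0$. Then $z=L\delta/\beta$, where $\beta=c_*/c_0\ge1$ and $\delta=-\pi K^2/\eta_\gamma$ is the detuning of $\theta_A$ on the shell $\Theta=2\pi N$.

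Put $Y=L\nu$ and $Y_X=L\delta_X+c_XY$. The sums $G_L/L^2$ and $D_L/L$ are Riemann sums, and they converge to

$$
g=\int_{0<\tau<\tau'<1}d\tau\,d\tau'\,e^{i(\tau Y_A+\tau'Y_B)},\qquad d=\int_0^1d\tau\,e^{i\tau(Y_A+Y_B)} .
$$

Performing one geometric sum gives $|G_L|\le2L/|e^{i\theta}-1|$, with $\theta$ any of $\theta_A$, $\theta_B$, $\Theta$. Both scaled sums are therefore bounded by a multiple of $1/(1+|Y|)$, and dominated convergence applies to their products.

The continuum version of Eq. (12) states that $|g|^2$ and $gd^*$ are Fourier integrals over real $(m,n)$. Their weights are $\frac12(1-h)_+^2$ and $(1-h)_+$, the latter restricted to $m<n$. Integration over $Y$ produces $2\pi\delta(c_Am+c_Bn)$. On this line $(m,n)=(c_B,-c_A)\tau/c_*$, so that $h=|\tau|$ and the phase is $z\tau$. Hence

$$
\int dY\,|g|^2=\frac{2\pi}{c_*}\int_0^1d\tau\,(1-\tau)^2\cos z\tau,\qquad
\int dY\,gd^*=\frac{2\pi}{c_*}\int_0^1d\tau\,(1-\tau)e^{-iz\tau}.\tag{19}
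$$

Writing $\mathcal M_L=\mathcal BD_L+\mathcal R(G_L+D_L/2)$, we obtain

$$
\mathcal I_L\simeq\frac{2\pi L}{c_0}\Big\{S_{BB}+\frac{2L}{\beta}\Big[\mathrm{Re}\,S_{RB}\,\frac{1-\cos z}{z^2}+\mathrm{Im}\,S_{RB}\,\frac{z-\sin z}{z^2}\Big]+\frac{L^2}{3\beta}S_{RR}\,\Lambda(z)\Big\},\tag{20}
$$

with

$$
\boxed{\ \Lambda(z)=\frac{6\,(z-\sin z)}{z^3}\ }\tag{21}
$$

Each of the three terms in Eq. (20) is the leading asymptotics of the corresponding term of $|\mathcal M_L|^2$. If $S_{RR}\ne0$, the last one dominates for long trains. Its shape is independent of the pulse, the masses, and the harmonic numbers. The kinematics affects it only through the stretch factor $\beta$.

We can now test the regularization of Ref. [6], which replaces $K^2$ by $K^2+i|K^0k^0|/(\pi L)$. By Eq. (10), this replaces $\Lambda(L\delta/\beta)/3\beta$ in Eq. (20) by

$$
\frac{1}{(L\delta)^2+\Gamma^2},\qquad \Gamma=\frac{K^0k^0}{k\cdot K}=\frac1{1-\cos\vartheta}.
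$$

Here $\vartheta$ is the angle between the exchanged photon and the laser beam. As functions of $L\delta$, the two profiles compare as follows.

| | Exact | Regularized |
|---|---|---|
| Area | $\pi$ | $\pi/\Gamma$ |
| Height | $1/(3\beta)$ | $1/\Gamma^2$ |
| Half width at half maximum | $\approx3.7\,\beta$ | $\Gamma$ |
| Wings | $2\beta/(L\delta)^2$ | $1/(L\delta)^2$ |

The exact half width follows from the positive root of $z^3=12(z-\sin z)$.

The spectra of Ref. [6] have $\mathbf p_1=\mathbf p_2=0$, so that $\vartheta=\pi$. In the long-train limit, the regularized resonances then have twice the correct area and $12\beta$ times the correct height. Choosing $\Gamma=1$ repairs the area, but no choice of $\Gamma$ repairs the wings. Their factor is $2\beta=1+|c_B|/c_0+|c_A|/c_0$, and its three parts are the bulk, entrance, and exit contributions of Eq. (15).

### E. Threshold behavior

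At fixed $p_3$ and $\mathbf p_2$, the total phase is $\Theta=\pi(\kappa_2^2/\eta_2+\kappa_4^2/\eta_4)+\text{const}$. Here $\kappa_i^2=\check m_i^2+(\mathbf p_i-e_i\langle\mathbf a\rangle)^2$ and $\eta_2+\eta_4=\eta-\eta_3$. This function of $\eta_2$ is strictly convex, and near its minimum

$$
\Theta=\Theta_{\min}+\varkappa\nu^2+\dots,\qquad \varkappa=\frac{\pi(\kappa_2+\kappa_4)^4}{\kappa_2\kappa_4(\eta-\eta_3)^3}.
$$

The $N$-photon channel closes when $\Theta_{\min}=2\pi N$. We keep $\zeta=L(2\pi N-\Theta_{\min})$ fixed as $L\to\infty$.

If the threshold is not resonant, the second term of $\mathcal M_L$ in Eq. (9) is bounded. We substitute $\nu=Y/\sqrt{\varkappa L}$ and use dominated convergence as before. This gives

$$
\mathcal I_L\simeq\frac{L^{3/2}}{\sqrt\varkappa}\,\overline\sum|\mathcal T|^2\,\Phi(\zeta),\tag{22}
$$

where

$$
\Phi(\zeta)=\int dY\,\frac{4\sin^2[(Y^2-\zeta)/2]}{(Y^2-\zeta)^2}
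=2\sqrt\pi\int_0^1d\tau\,\frac{1-\tau}{\sqrt\tau}\cos\Big(\zeta\tau-\frac\pi4\Big).
$$

For $\zeta\to+\infty$ we have $\Phi\simeq2\pi/\sqrt\zeta$, which is the inverse-square-root law of Ref. [6]. At the threshold itself, $\Phi(0)=\frac43\sqrt{2\pi}$ is finite.

If a resonance falls on the threshold, then $c_0=0$. For $c_A\ne0$ the first formula of Eq. (19) still holds, and

$$
\mathcal I_L\simeq\frac{2\pi L^3}{3|c_A|}\,S_{RR}\,\Lambda(\zeta).
$$

Thus the coincidence of the two singularities again produces the profile (21).

### F. Carrier-envelope-phase effects

The CEP can move a resonance and change $S_{BB}$, $S_{RB}$, and $S_{RR}$, but it does not change the functions of $z$ in Eq. (20). These functions are entire, whereas Lorentz and Fano profiles have poles. No CEP therefore makes the limiting line Lorentzian.

The analog of the Lorentzian point of Ref. [6] is the CEP at which the interference term is symmetric in $z$. By Eq. (20), it is fixed by the single-pulse condition

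$$
\mathrm{Im}\,S_{RB}=0 .
$$

The real part of $S_{RB}$ is constrained by time reversal. Replace $\mathbf a(\phi)$ by $\mathbf a(2\pi-\phi)$. The phases $\theta_X$ are unchanged, while $\Psi_X(\phi)\to\theta_X-\Psi_X(2\pi-\phi)$. Equation (7) then gives $\mathcal R\to-e^{i\Theta}\mathcal R^\sharp$ and $\mathcal B\to e^{i\Theta}\mathcal B^\sharp$, where $\sharp$ conjugates everything except the bispinor products.

The spin sums of these products are traces of Dirac matrices contracted with real vectors, so they are real. Hence $S_{RR}$ and $S_{BB}$ are invariant, and $S_{RB}\to-S_{RB}^*$. Since

$$
\overline\sum|\mathcal T|^2=S_{BB}+\mathrm{Im}\,S_{RB}\cot(\theta_A/2)+\tfrac14S_{RR}\cot^2(\theta_A/2),
$$

every term in Eq. (15) is invariant except $W_{\rm res}$, which changes sign.

For the pulses $\mathbf a\propto\sin^2(\phi/2)\sin(N_{\rm osc}\phi+\chi)$ of Ref. [6], reversal maps the CEP $\chi$ to $\pi-\chi$. Therefore

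$$
P_L(\chi)-P_L(\pi-\chi)=2W_{\rm res}(\chi)\,L+O(L^{1/2}).\tag{23}
$$

The unregularized infinite-train distribution is the same for these two phases. The finite-train yield distinguishes them whenever $W_{\rm res}\neq0$.

## IV. Conclusions

We have expressed the trident amplitude in a train of any number of identical pulses through two single-pulse amplitudes. From it we have derived the total probability through the term linear in the number of pulses, including exchange and with all resonances and thresholds present. The linear term needs no regulator, and it differs from the infinite-train rate by edge and interference contributions. The resonances have the profile (21), and the threshold singularities are resolved by Eq. (22).

The calculation is restricted to tree level and to identical plane-wave pulses. It describes an experiment as long as the probabilities of photon emission and conversion over the whole train are small. For longer trains, the damping of the particle states [19] must be included. We have not shown that the error bounds in Eqs. (14) and (17) are optimal.

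## Appendix A: Regularity of the densities

### 1. Decay of the single-pulse amplitudes

Call a smooth function of $(u,v,\mathbf t,\mathbf s)$ *tempered* if it and each of its derivatives are bounded by some power of $1+\Theta$. Call it *rapid* if it and each of its derivatives decay faster than every power of $1+\Theta$.

By Eq. (4), the functions $\mathbf t$, $\mathbf s$, $1/u$, $1/(1-u)$, $1/v$, and $1/(1-v)$ are tempered. So are $1/r_A$ and $1/r_B$. We use light-front bispinors, whose components are polynomials in $\mathbf p_i$ and $\eta_i^{\pm1/2}$. Then $\tilde\Gamma_X$, $\mathcal C$, and $\Psi_X$ are tempered, uniformly for $\phi\in[0,2\pi]$.

Under condition (b), $w$ times any product of two single-pulse amplitudes is smooth with compact support, and hence rapid.

Under condition (a), Eq. (3) shows that $\Psi_X'$ lies between two fixed positive multiples of $\theta_X$, and that its $\phi$ derivatives are $O(\theta_X)$. In the double integrals of Eq. (7) we integrate by parts with the operator

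$$
\frac{\partial_\phi+\partial_{\phi'}}{i\,[\Psi_A'(\phi')+\Psi_B'(\phi)]},
$$

which reproduces the exponential. There are no boundary terms, because $\partial_\phi+\partial_{\phi'}$ annihilates $\mathrm{sgn}(\phi-\phi')$ and $\tilde\Gamma_X$ vanishes to all orders at $0$ and $2\pi$. Each step gains a factor $1/\Theta$. The single integral is treated in the same way, and momentum derivatives only introduce tempered factors. Thus $\mathcal R$ and $\mathcal B$ are rapid.

The interchange of particles 2 and 4 is a tempered change of variables, so $\mathcal R'$ and $\mathcal B'$ are rapid as well.

### 2. Direct term

Let $f$ be rapid, and let $\rho(\theta_A,\theta_B)$ be the density of $f\,d\Pi$ with respect to the two phases. By Eq. (4), the conditions $\mathbf t^2,\mathbf s^2\ge0$ read

$$
u\le u_+=\frac{\eta\theta_A}{\eta\theta_A+\pi\check m_A^2},\qquad
(2v-1)^2\le1-\frac{u_-}{u},\qquad u_-=\frac{4\pi\check m_B^2}{\eta\theta_B}.
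$$

Average $f$ over both azimuths and over $v\to1-v$. The result $\bar f$ is a smooth, rapidly decaying function of $u$, $\mathbf t^2$, $\mathbf s^2$, and $(2v-1)^2$. To see this, note that for a smooth even function,

$$
\frac{df}{d(y^2)}=\frac{f'(y)}{2y}=\frac12\int_0^1d\tau\,f''(\tau y).
$$

We use the last form for small $y$, where $\Theta$ changes by a bounded factor along the segment, and the middle form otherwise.

Substituting $u=u_-+(u_+-u_-)\sigma$ and $2v-1=\tau\sqrt{(u_+-u_-)\sigma/u}$ gives

$$
\rho=\text{const}\times(u_+-u_-)_+^{3/2}\int_0^1d\sigma\int_{-1}^1d\tau\,\sqrt{\sigma u}\;\bar f .\tag{A1}
$$

The integral is smooth up to the boundary of the convex region $u_+\ge u_-$, and it decays rapidly with all its derivatives. Hence $\rho$ is continuously differentiable. Its gradient is Hölder continuous with exponent $1/2$, with rapidly decaying local constants. Summing over shifts by multiples of $2\pi$ yields a function of class $C^{1,1/2}$ on the torus.

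On the boundary $u_+=u_-$, the integration domain shrinks to $\mathbf t=\mathbf s=0$, $v=1/2$. If $f$ has compact support and vanishes near this curve, then $\rho$ is infinitely differentiable.

### 3. Exchange term

Now $\check m_A=\check m_B=\check m$. Put $x=\eta_2/\eta$, $y=\eta_4/\eta$, and $x_3=1-x-y$. For $i=2,4$ define

$$
\check m\,\mathbf P_i=\mathbf p_i-e_i\langle\mathbf a\rangle-\frac{\eta_i}{\eta}\big(\mathbf p_1-e_1\langle\mathbf a\rangle\big).
$$

Write $P=\mathbf P_2^2$, $Q=\mathbf P_4^2$, and $S=\mathbf P_2\cdot\mathbf P_4$, and rescale the three phases by

$$
(a-1,\ b-1,\ T)=\frac{\eta}{\pi\check m^2}\,(\theta_A,\ \theta_A',\ \Theta).
$$

Equation (4) becomes

$$
P=(1-x)(ax-1),\qquad Q=(1-y)(by-1),\qquad
T+1=\frac{1+P}{x}+\frac{1+Q}{y}+\frac{1+P+Q+2S}{x_3}.
$$

On the physical domain, $T\ge8$, $a,b\le T+1$, and $x$, $y$, $x_3$, and $b-1$ are all at least $1/(T+1)$.

Solving for $S$ gives $2S=g_0-g_1y$, with $g_0=(T-a-b)(1-x)$ and $g_1=g_0+Tx$. The Gram determinant is therefore quadratic in $y$:

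$$
4(PQ-S^2)=\frac{4Pq}{\lambda}-\lambda(y-y_c)^2,
$$

where

$$
\lambda=4bP+g_1^2,\qquad y_c=\frac{2(b+1)P+g_0g_1}{\lambda},\qquad q=(b-1)^2P-Tx\,(g_1-bg_0).
$$

Put $y=y_c+2\sqrt{Pq}\cos\psi/\lambda$ with $0\le\psi<2\pi$. The components of $\mathbf P_4$ along and across $\mathbf P_2$ are then

$$
\frac{\sqrt P\,[2bg_0-(b+1)g_1]-g_1\sqrt q\cos\psi}{\lambda},\qquad \sqrt{q/\lambda}\,\sin\psi .
$$

Let $\varphi$ be the azimuth of $\mathbf P_2$. For each sign of $\sin\psi$, we have $d^2P_2\,d^2P_4=d\varphi\,dP\,dQ\,dS/(4\sqrt{PQ-S^2})$. It follows that

$$
d\Pi\propto\frac{dx\,dy\,d^2P_2\,d^2P_4}{xyx_3}\propto\frac{(1-x)(1-y)}{\sqrt\lambda}\,dx\,d\psi\,d\varphi\;da\,db\,dT,\tag{A2}
$$

on the domain $0<x<1$, $P>0$, $q>0$, $x_3>0$.

The Jacobian in Eq. (A2) is bounded. Indeed, $|g_1|\le\sqrt\lambda$ and $2|S|\le2\sqrt{bP}\le\sqrt\lambda$. Hence $Tx=g_1(1-y)-2S\le2\sqrt\lambda$, which gives $\sqrt\lambda\ge4/9$. The density $\rho(a,b,T)$ of $f\,d\Pi$ is thus bounded and rapidly decaying.

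Now compare two values of $(a,b,T)$ at a distance $\varepsilon\le1$, at least one of them in the support of $\rho$. We may assume that $\varepsilon$ is smaller than any fixed negative power of $T$, since otherwise the bound on $\rho$ suffices. Below, $n$ denotes a fixed exponent.

The functions $P$ and $q$ are polynomials of degree at most two in $x$, with constant terms $-1$ and $-(b-1)^2$. For any such polynomial $p$, Remez's inequality [20] bounds the measure of $\{x\in[0,1]:|p(x)|\le\epsilon\}$ by $4\sqrt{\epsilon/|p(0)|}$. The values of $x$ for which $P$ or $q$ changes sign between the two parameter points therefore have measure $O(T^n\varepsilon^{1/2})$.

For the remaining $x$, the momenta are smooth functions of $a$, $b$, $T$, $\sqrt P$, and $\sqrt q$, with polynomially bounded derivatives. They move by $O(T^n\varepsilon^{1/2})$, and in particular $x_3$ stays positive.

Since $f$ is rapid, both effects change $\rho$ by at most $\varepsilon^{1/2}$ times a rapidly decaying factor. The periodized density is thus of class $C^{0,1/2}$ on the three-dimensional torus.

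## Appendix B: Expansion in the number of pulses

Let $\mathcal K_L$ be functions on a torus. Suppose that, for $p=1$ or $2$ and some $r\ge0$:

1. $\int|\mathcal K_L|=O(L^p\ln^r2L)$.
2. The Fourier coefficient of $\mathcal K_L$ with multi-index $(n_i)$ is a polynomial in $L$ of degree at most $p$ for $L\ge3\max|n_i|$.

We claim that for $\rho\in C^{p-1,1/2}$,

$$
\int\mathcal K_L\,\rho=\sum_{i=1}^p\Omega_i(\rho)L^i+O(L^{1/2}\ln^r2L),\tag{B1}
$$

where $\Omega_i(\rho)$ is the Abel sum of the series obtained by extracting the coefficient of $L^i$ term by term.

By Jackson's theorem [20], $\rho$ can be approximated uniformly to within $O(H^{1/2-p})$ by trigonometric polynomials of degree $H$ in each angle. Taking successive differences, we write $\rho=\sum_H\rho_H$ with $H=1,2,4,\dots$, where $\rho_H$ has degree at most $H$ and $\sup|\rho_H|=O(H^{1/2-p})$.

For $L\ge3H$, property 2 gives exactly $\int\mathcal K_L\rho_H=\sum_{i=0}^p\Omega_i(\rho_H)L^i$. We evaluate this polynomial at $L=3H,4H,5H$, apply property 1, and solve for its coefficients. The result is

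$$
\Omega_i(\rho_H)=O\big(H^{p-i}\ln^r2H\big)\sup|\rho_H|=O\big(H^{1/2-i}\ln^r2H\big).\tag{B2}
$$

Thus $\Omega_i(\rho)=\sum_H\Omega_i(\rho_H)$ converges for $i\ge1$. Abel damping is a convolution with a Poisson kernel, which increases neither the degree nor the supremum of $\rho_H$. By dominated convergence, this sum equals the Abel sum.

If $3H\le L$, the contribution of $\rho_H$ to the remainder in Eq. (B1) is $\Omega_0(\rho_H)=O(H^{1/2}\ln^r2H)$. If $3H>L$, it is $O(LH^{-1/2}\ln^r2H)$, by property 1 and Eq. (B2). Summing both bounds over $H$ proves Eq. (B1).

If $\rho$ is infinitely differentiable, $\sup|\rho_H|$ decays faster than every power of $H$. Then $\sum_H\Omega_0(\rho_H)$ also converges, and after it is subtracted the remainder decays faster than every power of $L$.

For the direct term, the kernels (12) have property 2 by inspection. They have property 1 with $p=2$ and $r=0$, by Parseval's identity and the Cauchy-Schwarz inequality. For $\rho\in C^{1,1/2}$, the Abel means converge in $C^{1,1/4}$, and the distributions in Eq. (13) are continuous in that norm. This justifies the summations in Sec. III B and completes the proof of Eq. (14).

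For the exchange term, Eq. (16) gives property 2 with $p=1$, because $h'\le|n|+j+j'$. At fixed $\Theta$,

$$
G_L=\sum_{l=1}^{L-1}e^{il\Theta}\sum_{j=1}^{l}e^{-ij\theta_A}=\sum_{j=1}^{L-1}e^{-ij\theta_A}\,\frac{e^{iL\Theta}-e^{ij\Theta}}{e^{i\Theta}-1}.
$$

A Dirichlet kernel with at most $L$ terms has integral norm $O(\ln2L)$. Hence, for $|\Theta|\le\pi$,

$$
\int d\theta_A\,|G_L|=O(\ln2L)\,\min(L,1/|\Theta|),
$$

and $|D_L(\Theta)|$ obeys the same bound. Multiplying two such bounds and integrating over $\Theta$ gives property 1 with $p=1$ and $r=2$. Abel damping of the sums over $j$ and $j'$ in Eq. (16) produces $\mathcal T_\epsilon\mathcal T_\epsilon'^*$. This proves Eqs. (17) and (18).
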